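# Relatively complete fans from primitive vectors

Claude

*Autonomous unpublished manuscript*

## Contents

§0. Introduction
§1. Situation
§2. Main theorem
§3. Admissible cones
§4. A relatively complete fan
§5. Relationship with other works
§6. Remarks on other negative weights

## §0. Introduction

Consider a projective family $f:X\to\Delta$ over the unit disc, with smooth fibers away from the origin and semi-stable reduction there. Kato, Nakayama and Usui [KNU] extend its intermediate Jacobians across the origin by means of a fan $\Sigma$ of nilpotent cones. Their main theorem says that $\Sigma$ can be chosen *relatively complete*. This means that it is compatible with a monodromy group $\Gamma$ and contains, after subdivision, every rational admissible cone lying over the monodromy of $f$.

This article gives a simpler proof of that theorem (§§3–4).

In [KNU], a nilpotent operator is recorded by its value on a fixed vector. The fan is built from an auxiliary lattice, a splitting, and a denominator attached to each coset of a certain subspace. One then calculates how $\Gamma$ transforms these data.

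Here an operator is recorded by a vector that it kills. One formula then gives the admissible operators, their commutators and the action of $\Gamma$. That action becomes, up to sign, the given action on the integral cohomology lattice. The fan is obtained by placing a unit cube at each lattice vector that is primitive in a suitable quotient. Its invariance reduces to the fact that automorphisms of a lattice preserve primitivity. No splitting, denominator or transformation rule for indices is needed.

The use of cones over cubes comes from [KNU], and in a special case from Saito [Sai96]. The constructions are compared in §5. The only outside result used in the proof is the existence and uniqueness of monodromy filtrations.

## §1. Situation

Fix $r\ge1$ and a polarization of the family. Let $H'$ be the cohomology $H^{2r-1}(X_s,\mathbf Z)(r)$ of a smooth fiber, modulo torsion. It carries a pairing $\langle\,,\rangle'$ and a unipotent monodromy $\gamma'$ preserving this pairing. Put $N'=\log\gamma'$. Nothing else about the family will be used.

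Let $H=H'\oplus\mathbf Ze$, and let $\pi:H\to\mathbf Z$ be the coefficient of $e$. The weight filtration is
$$W_{-2}=0,\qquad W_{-1}=H'_{\mathbf R},\qquad W_0=H_{\mathbf R}.$$
With the pairing $(a,b)\mapsto ab$ on $\mathrm{gr}^W_0$, the Lie algebra and the group of [KNU, §4] are
$$\mathfrak g=\{N\in\mathrm{End}(H_{\mathbf R})\mid N(H_{\mathbf R})\subset H'_{\mathbf R},\ N|_{H'_{\mathbf R}}\text{ is skew for }\langle\,,\rangle'\},$$
$$\Gamma=\{\gamma\in\mathrm{Aut}(H)\mid \gamma H'=H',\ \gamma|_{H'}\text{ is a power of }\gamma'\}.$$
An element of $\Gamma$ may act on $H/H'$ by either sign.

## §2. Main theorem

Say that a cone in $\mathfrak g$ *lies over* $N'$ if each of its elements restricts on $H'_{\mathbf R}$ to an element of $\mathbf R_{\ge0}N'$.

**Theorem** ([KNU, §4]). *There exists a fan $\Sigma$ of rational nilpotent cones in $\mathfrak g$ with the following properties.*

(1) *Every cone of $\Sigma$ is admissible for $W$ and lies over $N'$, and $\Sigma$ is strongly compatible with $\Gamma$.*

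(2) *Every rational nilpotent cone that is admissible for $W$ and lies over $N'$ has a finite subdivision, each member of which is contained in a cone of $\Sigma$.*

The terms have the same meaning as in [KNU] and [KU09].

A *nilpotent cone* is a cone $\sigma$ generated over $\mathbf R_{\ge0}$ by finitely many commuting nilpotent elements, with $\sigma\cap(-\sigma)=\{0\}$. It is *rational* if it has rational generators.

A *fan* is a nonempty set of such cones, closed under taking faces, in which any two cones meet in a common face. It is *strongly compatible* with $\Gamma$ if it is stable under $\mathrm{Ad}(\Gamma)$ and each of its cones is generated by elements $N$ with $\exp N\in\Gamma$.

The *relative monodromy filtration* $M=M(N,W)$ is a finite increasing filtration with $NM_j\subset M_{j-2}$ for all $j$ and
$$N^l:\mathrm{gr}^M_{k+l}\mathrm{gr}^W_k\xrightarrow{\ \sim\ }\mathrm{gr}^M_{k-l}\mathrm{gr}^W_k\qquad(k\in\mathbf Z,\ l\ge0).$$
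It is unique if it exists, and it exists when $W$ has a single weight [Del80, 1.6.1, 1.6.13]. Write $M'$ for the filtration so attached to $N'$ on $H'_{\mathbf R}$, in weight $-1$.

A nilpotent cone $\sigma$ is *admissible for $W$* if $M(N,W)$ exists for every $N\in\sigma$ and depends only on the smallest face containing $N$.

**Definition.** A fan with the properties (1) and (2) is called *relatively complete*.

## §3. Admissible cones

**3.1.** For $x\in H_{\mathbf R}$, define a nilpotent element $N_x$ of $\mathfrak g$ by
$$N_x(z)=N'\big(\pi(x)z-\pi(z)x\big).$$
The map $x\mapsto N_x$ is linear and defined over $\mathbf Q$. The operator $N_x$ kills $x$ and restricts to $\pi(x)N'$ on $H'_{\mathbf R}$.

For $\gamma\in\Gamma$, let $g=\pm\gamma$, with the sign chosen so that $\pi\circ g=\pi$. Substituting in the definition, and using that $g$ commutes with $N'$ on $H'_{\mathbf R}$, we get
$$[N_x,N_y](z)=\pi(z)\,N'^2\big(\pi(y)x-\pi(x)y\big),\qquad \mathrm{Ad}(\gamma)N_x=N_{gx}.\tag{$*$}$$

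**Lemma 3.2.** *Let $N\in\mathfrak g$ restrict to $tN'$ on $H'_{\mathbf R}$, and assume that $M=M(N,W)$ exists. Then $N=tN_y$ for some $y$ with $\pi(y)=1$.*

*Proof.* Since $N$ is zero on $\mathrm{gr}^W_0$, the filtration induced there by $M$ is concentrated in degree $0$. So there is $y\in M_0$ with $\pi(y)=1$, and $Ny\in M_{-2}\cap H'_{\mathbf R}$.

For $l\ge1$, the surjectivity of $N^l$ in the definition of $M$ gives
$$M_{-1-l}\cap H'_{\mathbf R}\subset N(H'_{\mathbf R})+(M_{-2-l}\cap H'_{\mathbf R}).$$
Iterating, we find $Ny\in N(H'_{\mathbf R})$. After changing $y$ by an element of $H'_{\mathbf R}$, we therefore have $Ny=0$. Then $N$ and $tN_y$ agree on $H'_{\mathbf R}$ and on $y$. ∎

**3.3.** If $N'=0$, the lemma shows that $\{0\}$ is the only admissible cone over $N'$, and $\Sigma=\{\{0\}\}$ proves the theorem. Assume from now on that $N'\ne0$. Put
$$K_j=\{h\in H'\mid N'^jh=0\},\qquad \Lambda=H/K_1,\qquad U=K_2/K_1 .$$
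The groups $\Lambda$, $U$ and $\Lambda/U$ are free, and $\pi$ factors through $\Lambda/U$. The kernel of $x\mapsto N_x$ is $K_{1,\mathbf R}$. We use this map to regard $\Lambda_{\mathbf R}$ as a rational subspace of $\mathfrak g$.

**Proposition 3.4.** *The nonzero admissible nilpotent cones lying over $N'$ are exactly the cones over polytopes in the affine spaces $x+U_{\mathbf R}$, where $x\in\Lambda_{\mathbf R}$ and $\pi(x)>0$.*

*Proof.* By Lemma 3.2, a nonzero admissible nilpotent cone over $N'$ has generators $x_1,\dots,x_n\in\Lambda_{\mathbf R}$ with $\pi(x_i)=1$. They commute, so $(*)$ gives $x_i\in x_1+U_{\mathbf R}$.

Conversely, let $\sigma$ be the cone over a polytope in $x+U_{\mathbf R}$ with $\pi(x)>0$. Its elements commute by $(*)$. Since $\pi>0$ on $\sigma\setminus\{0\}$, it is a nilpotent cone lying over $N'$. Lift $x$ to $H_{\mathbf R}$, and put
$$M_j=M'_j\quad(j<0),\qquad M_j=M'_j\oplus\mathbf Rx\quad(j\ge0).\tag{$**$}$$
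As $N_x$ kills $x$ and restricts to a positive multiple of $N'$, this filtration is $M(N_x,W)$.

We have $K_{2,\mathbf R}\subset M'_0$, because $N'^{j+1}$ is injective on $\mathrm{gr}^{M'}_j$ for $j\ge1$. Hence $(**)$ does not change when $x$ is moved by $K_{2,\mathbf R}$ or multiplied by a positive number. So all nonzero elements of $\sigma$ have the same relative monodromy filtration. Since also $M(0,W)=W$, the cone $\sigma$ is admissible. ∎

## §4. A relatively complete fan

**4.1.** Choose a basis $u_1,\dots,u_m$ of $U$, and let $C=\sum_j[0,1]u_j$ be the unit cube. Put
$$A=\{x\in\Lambda\mid \pi(x)>0,\ \text{and the image of $x$ in $\Lambda/U$ is primitive}\},$$
$$\Sigma=\{\text{faces of the cones }\mathbf R_{\ge0}(x+C)\mid x\in A\}.$$

The theorem follows from the next statement.

**Proposition 4.2.** *$\Sigma$ is a relatively complete fan.*

*Proof.* *The fan property.* Let $x\in A$. The cubes $y+C$ with $y\in x+U$ form the standard cubical grid on the affine space $x+U_{\mathbf R}$, which misses the origin. The cones over these cubes, with their faces, therefore form a fan $\Sigma_x$, and $\Sigma=\bigcup_{x\in A}\Sigma_x$.

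The nonzero points in the support of $\Sigma_x$ project to the open ray through the image of $x$ in $(\Lambda/U)_{\mathbf R}$. A ray contains at most one primitive vector. So two of the fans $\Sigma_x$ either coincide or have supports meeting only in $0$, and $\Sigma$ is a fan. Its cones are rational. By Proposition 3.4, they are admissible nilpotent cones lying over $N'$.

*Strong compatibility.* Let $\gamma\in\Gamma$. By $(*)$, $\mathrm{Ad}(\gamma)$ acts on $\Lambda$ as the automorphism $g$. This preserves $\pi$ and $U$, so it preserves $A$. It acts on $U$ by $\pm1$, because $(\gamma'-1)K_2\subset K_1$. Since $-C$ is a translate of $C$ by an element of $U$, we get $\mathrm{Ad}(\gamma)\Sigma_x=\Sigma_{gx}$.

Each cone of $\Sigma$ is generated by elements $N_x$ with $x\in\Lambda$. The matrix $\exp(nN_x)-1$ is a polynomial in $n$ with rational coefficients and no constant term. For a sufficiently divisible $n>0$, both $\exp(\pm nN_x)$ are therefore integral. The restriction of $\exp(nN_x)$ to $H'$ is $\gamma'^{\,n\pi(x)}$, so $\exp(nN_x)\in\Gamma$. This proves (1).

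*Relative completeness.* Let $\sigma\ne\{0\}$ be a cone as in (2). By Proposition 3.4, its image in $(\Lambda/U)_{\mathbf R}$ is a ray, and this ray is rational because $\sigma$ is. Lift the primitive vector of the ray to $x\in A$. Then $\sigma$ is the cone over a polytope in $x+U_{\mathbf R}$. A polytope is bounded, so it meets only finitely many cubes of the grid. The intersections of the faces of $\sigma$ with the cones of $\Sigma_x$ thus form a finite rational subdivision of $\sigma$, as required in (2). ∎

## §5. Relationship with other works

The argument of §4 applies unchanged to any $\mathrm{Ad}(\Gamma)$-stable lattice $\Lambda_1$ spanning $\Lambda_{\mathbf Q}$, with $\Lambda_1\cap U_{\mathbf Q}$ in place of $U$. This allows a direct comparison with earlier fans.

**5.1.** Put $P=N'(H'_{\mathbf Q})$ and $Q=P\cap\mathrm{Ker}\,N'$. The map $x\mapsto(\pi(x),N_x(e))$ identifies $\Lambda_{\mathbf Q}$ with $\mathbf Q\times P$, and $U_{\mathbf Q}$ with $Q$.

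The fan of [KNU, §5] depends on a lattice $L\supset H'+N'(H')$. For $\gamma'$-stable $L$, it is the fan that 4.1 produces from $\Lambda_1=\mathbf Z\times(P\cap L)$. The denominator attached there to a class in $P/Q$ is the value of $\pi$ on the corresponding primitive vector. The splitting of $P\to P/Q$ serves only to label the cubes. This is why both can be dropped, together with the calculation in [KNU, 11.2].

The criteria for admissibility and commutation proved in §3 correspond to Facts 1 and 2, which are stated without proof in [KNU, §11]. The admissibility criterion belongs to the classical theory of relative monodromy filtrations; see [SZ85, §2].

**5.2.** Suppose that $N'^2=0$. Then $\Lambda/U=\mathbf Z$ and $A=\pi^{-1}(1)$, and $x\mapsto N_x(e)$ identifies $A$ with $N'(H')$. So $\Sigma$ is the fan over the unit cubes of $N'(H')$. This is the fan $\Sigma_2$ that [KNU, §8] associates with Saito's compactification [Sai96].

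**5.3.** The fan of the Néron model [KNU, 12.2] consists of $\{0\}$ and the rays through the operators $N_{e-a}$, where $a\in H'_{\mathbf Q}$ and $(\gamma'-1)a\in H'$. The parameter $a$ used there is the precursor of our $x$. Hayama [Hay11, §2] computes the adjoint action on $a$, which is a special case of the second formula in $(*)$.

The vectors $e-a$ generate an $\mathrm{Ad}(\Gamma)$-stable lattice $\Lambda_1$ spanning $\Lambda_{\mathbf Q}$. They satisfy $\pi=1$, so they are primitive modulo $\Lambda_1\cap U_{\mathbf Q}$. Hence the relatively complete fan built from $\Lambda_1$ contains the Néron fan.

## §6. Remarks on other negative weights

This section is not needed for the theorem. In [KNU, §11], the construction is also given when $H'$ has weight $w\le-2$. Assume this, with $N'\ne0$ and with $M'$ now centered at $w$. Then $K_1\subset M'_{-2}$ and $K_2\subset M'_0$.

**6.1.** In these weights, no fan satisfies (1) and (2) as literally stated, so [KNU, 11.3] has to be read with a restriction.

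To see this, take $h\in K_2\setminus K_1$. The cone generated by $N_e$ and $N_h$ is admissible: its filtration is $W$ on the ray through $N_h$, and is given by $(**)$ with $x=e$ elsewhere.

If a fan satisfied (1) and (2), one of its cones $\tau$ would contain $N_{e+ch}$ in its relative interior for all large $c$. Let $\gamma\in\Gamma$ fix $H'$ pointwise and send $e$ to $e+h$. Then $\mathrm{Ad}(\gamma)$ shifts $c$ by $1$, so $\mathrm{Ad}(\gamma)\tau=\tau$. Thus $\tau$ contains $N_{e+ch}$ for every real $c$. Being closed, it contains both $\pm N_h$, which is impossible.

**6.2.** Suppose that (2) is required only of cones in which no nonzero element vanishes on $H'$. Then §4 still applies, with the following data.

Write $(t,v)$ for the element of $\mathfrak g$ that restricts to $tN'$ and sends $e$ to $v$. Let $V$ be the space of pairs with $v\in N'(H'_{\mathbf R})+M'_{-2}$, and take
$$\Lambda=V\cap\mathrm{End}(H),\qquad U=\{0\}\times K_1,\qquad \pi(t,v)=t .$$

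For $N=(t,v)$ with $t>0$, the filtration $M(N,W)$ exists if and only if $Ny\in M'_{-2}$ for some $y\in e+H'_{\mathbf R}$, that is, if and only if $N\in V$. For necessity, choose $y\in M_0$. For sufficiency, use $(**)$ with $x=y$.

The same filtration serves for all of $N+U_{\mathbf R}$, since $K_1\subset M'_{-2}$. Also, $(t,v)$ and $(t,v')$ commute exactly when $v-v'\in K_{1,\mathbf R}$. So Proposition 3.4 holds for the cones in question.

Finally, $\mathrm{Ad}(\Gamma)$ preserves $t$, integrality and the existence of $M(N,W)$, hence it preserves $\Lambda$. It acts on $U$ by $\pm1$. These are the only properties used in §4.
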